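# Counterexamples to the Gang–Kim–Yoon vanishing conjecture for adjoint Reidemeister torsion

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

Let $M$ be a compact 3-manifold with torus boundary, and let $X^{\rm irr}(M)$ be its variety of irreducible $\mathrm{SL}_2(\mathbb C)$-characters. For a slope $\gamma$, let $\mathrm{Tor}(\rho,\gamma)$ be the sign-refined adjoint Reidemeister torsion [Po, GKY]. It is defined at $\gamma$-regular characters. Put
$$S_\gamma(t)=\sum_{\operatorname{tr}\rho(\gamma)=t}\frac1{\mathrm{Tor}(\rho,\gamma)},$$
summed over the $\gamma$-regular irreducible characters.

**Vanishing conjecture** (Gang–Kim–Yoon [GKY, Conjecture 1.1]). *If $M$ is hyperbolic and every component of $X^{\rm irr}(M)$ has dimension 1, then $S_\gamma(t)=0$ for every slope $\gamma$ and generic $t$.*

Their **integrality conjecture** [GKY, Conjecture 3.1] has the same dimension hypothesis. For the meridian $\mu$ of a knot it predicts $\sum(2\,\mathrm{Tor})^{g-1}\in\mathbb Z[t^2]$ for every genus $g\ge0$.

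**Previous results.** The vanishing identity has been proved for:

- the figure-eight knot [GKY] and all hyperbolic twist knots [Y1];
- hyperbolic two-bridge knots with the meridian [Y2];
- hyperbolic once-punctured torus bundles of tunnel number one [TrY].

Integrality for the meridian was proved in 2026 for torus knots [TeY, MT] and twist knots [TTY]. Torus knots, which are not hyperbolic, have $S_\mu=\pm2$ [MT]. I know of no earlier counterexample to either conjecture.

**New result.** Both conjectures are false, already for knots in $S^3$. In the tangle notation of §2, put
$$A=[1/3]+[-1/3],\qquad B=[1/2]+[-1/3],\qquad K_n=N(A+[n]+B^{\rm rot}).$$

**Theorem.** *Let $n=2\nu+1\ge1$ be coprime to 6. Put $\ell=2n+|n-6|$ and $k=4-t^2$.*

*(a) The knot $K_n$ is hyperbolic, and every component of its variety of irreducible characters has dimension 1.*

*(b) For all but finitely many $t$, there are exactly $(9\ell-3)/2$ irreducible characters with meridian trace $t$. All are $\mu$-regular, and*
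$$S_\mu(t)=\pm\frac{\nu k+2}{(k-1)\big((\nu-1)k^2+(\nu^2-3\nu+4)k+1\big)}.$$

*(c) For $K_1$, the function $S_\gamma$ is nonzero for infinitely many slopes $\gamma$.*

The sign in (b) is an overall sign, fixed by orientation conventions. The count in (b) shows that the family contains infinitely many different knots. The knot $K_1$ has an 11-crossing diagram, and its 30 characters give
$$S_\mu(t)=\pm\frac{2}{(t^2-3)(t^4-4t^2-1)}.$$
This is neither zero nor a polynomial, so vanishing fails, and integrality fails at $g=0$. A knot has only finitely many boundary slopes (Hatcher), so by (c) excluding those slopes does not repair the vanishing conjecture.

**Method.** Hikami and Inoue [HI] turn crossings into cluster mutations of Ptolemy variables, and the closing of a diagram into a matching equation for those variables. Our trace coordinates behave similarly on a Conway sphere, where a crossing becomes a single mutation. The matching equation lives on an elliptic curve, and the inverse torsions are residues of one differential on that curve. Two solutions of the matching equation come from no representation of the knot group. Their residues give the formula in (b).

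The use of residue theorems for these sums comes from [GKY, Y1]. Section 7 follows the volume-form viewpoint of Dubois [Du] and Heusener–Porti [HP]. No computer calculation is used.

## 2. Cluster coordinates on a Conway sphere

Fix $t=x+x^{-1}$, and put $k=4-t^2$ and $m=k-1$. All meridians are sent into the surface $\mathcal C\subset\mathrm{SL}_2(\mathbb C)$ of noncentral matrices of trace $t$. For $X,X'\in\mathcal C$,
$$\det(X-X')=2-\operatorname{tr}(X^{-1}X'),\qquad \det(X-X')+\det(XX'-1)=k.$$
The two matrices share an eigenline exactly when these two determinants lie in $\{0,k\}$.

Let $a,b,c,d$ be the Wirtinger meridians at the NW, SW, NE, SE ends of a tangle, with all four ends directed from left to right. Put $g=ab=cd$ and $h=a^{-1}c$.

The crossing $[1]$ has $c=b$ and $d=b^{-1}ab$. The tangles $[n]$ and $[1/n]$ are a row and a column of $n$ such crossings. A minus sign denotes the reflection exchanging left and right. We write $+$ for horizontal juxtaposition and "rot" for a quarter turn. The closure $N$ joins NW to NE and SW to SE. Tracing strands shows that $K_n$ is a knot for odd $n$.

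Define
$$p=\det(g-1),\quad q=\det(a-c),\quad r=\det(b-c),\quad \bar r=\det(a-d).$$
By Fricke's identities [Go], the characters of the boundary sphere form the surface
$$Y:\quad F(p,q,r)=(p+q+r-k)^2-pqr=0,$$
and $r,\bar r$ are the two roots of $F(p,q,\cdot)$. For $k\ne0,4$, the singular points of $Y$ are its three reducible characters $(k,0,0)$, $(0,k,0)$, $(0,0,k)$. Put
$$e=p+q+r-k,\qquad \delta=F_r=2e-pq=r-\bar r,\qquad \Omega=\frac{dp\wedge dq}{\delta}.$$

A *cluster* over $(p,q,r)$ is a triple of square roots $(P,Q,R)$ with $PQR=e$, that is,
$$P^2+Q^2+R^2-PQR=k.$$
It is unique up to changing two signs. The mutation of $R$ is $\bar R=PQ-R$. It satisfies $\bar R^2=\bar r$ and $R\bar R=P^2+Q^2-k$. Tangle operations act on $(P,Q,R)$ as follows:

- adding $[1]$ on the right gives $(P,\bar R,Q)$;
- reflection gives $(P,Q,\bar R)$;
- rotation gives $(Q,P,\bar R)$.

In a sum of two tangles, write $(y,y')$ for the middle pair of meridians, so that $ab=yy'=cd=g$.

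**Lemma 1 (Ptolemy relations).** *Suppose that $p\notin\{0,k\}$ and that the summands have clusters $(P,Q_i,R_i)$. Let $W^2=k-p$. Then the sum has a cluster $(P,Q,R)$ with*
$$WQ=\bar R_1Q_2-Q_1R_2,\qquad WR=Q_1Q_2-R_1R_2 .$$

*Proof.* First let $p\ne0,4$, and conjugate $g$ to $\operatorname{diag}(\zeta,\zeta^{-1})$. Each of the six meridians $X$ satisfies $\operatorname{tr}X=\operatorname{tr}(X^{-1}g)=t$. So all six have the same diagonal and the same product $\kappa$ of off-diagonal entries.

Let $\xi_X$ be the upper right entry of $X$, and let $\eta^2=-\zeta^{-1}$. Then $\xi_b=\eta^2\xi_a$, and likewise for the other two pairs. Moreover
$$p=(\eta+\eta^{-1})^2,\qquad k-p=\det(a-b)=\kappa(\eta-\eta^{-1})^2.$$
Since $p\ne k$, we have $\kappa\ne0$, and $\det(X-X')=\kappa(\xi_X/\xi_{X'}+\xi_{X'}/\xi_X-2)$.

Write $\{u\}=\sqrt\kappa\,(u-u^{-1})$ and $\xi_c/\xi_a=\sigma^2$. Then $(\eta+\eta^{-1},\{\sigma\},\{\sigma/\eta\})$ is a cluster, with $\bar R=\{\sigma\eta\}$ and $W=\{\eta\}$. The number $\sigma$ is multiplicative under sums. The first formula is the identity
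$$\{\sigma_1\sigma_2\}\{\eta\}=\{\sigma_1\eta\}\{\sigma_2\}-\{\sigma_1\}\{\sigma_2/\eta\}.$$
Replacing $\sigma_1$ by $\sigma_1/\eta$ gives the second. The statement is unaffected by the allowed sign changes.

The case $p=4$ follows by continuity, since multiplication $\mathcal C^2\to\mathrm{SL}_2$ is a submersion at noncommuting pairs. ∎

The same computation with $\kappa=0$ gives the following description.

**(T)** If $p=k\notin\{0,4\}$ and $g$ is diagonal, then all six meridians are triangular with the same diagonal. The two members of each pair have the same type, upper or lower. The number $\det(X-X')$ is zero for equal types, and is the product of the two off-diagonal entries for opposite types.

### Rational tangles

The group of $[1/j]$ is free on $a,c$. The Wirtinger relations give
$$[1/2]:\ b=c^{-1}a^{-1}c,\quad d=c^{-1}ac^{-1}a^{-1}c;\qquad [1/(2\nu+1)]:\ b=h^{-\nu}ch^{\nu}. \tag{1}$$
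In particular, $g$ is a commutator in $[1/2]$. The crossing $[1]$ has cluster $(V,U,0)$ with $U^2+V^2=k$. Adding a crossing at the bottom sends $(P,Q,R)$ to $(\bar R,Q,P)$. This gives:

| tangle | cluster | parameter | $p$ |
|---|---|---|---|
| $[1/2]$ | $(UV,U,V)$ | $v=U^2$ | $v(k-v)$ |
| $[1/3]$ | $(wV,U,UV)$ | $w=U^2-1$ | $f(w)$ |
| $[-1/3]$ | $(wV,U,(w-1)UV)$ | $w=U^2-1$ | $f(w)$ |

Here $f(w)=w^2(m-w)$. Put $D(w)=w^2-kw+k$, whose roots are $1-x^{\pm2}$. Then
$$k-f(w)=(1+w)D(w),\quad k-v(k-v)=D(v),\quad (w-1)(m-w)=1-D(w). \tag{2}$$

In $[1/3]$, relation (1) and the identity $h^2=(1-w)h-1$ give
$$(1-w)ah-hb=a,\qquad (1-w)hd-ch=d.$$
As linear operators on $h$, the left sides have the four eigenvalues $(1-w)x^{\pm1}-x^{\pm1}$. This proves:

**(U)** If $wD(w)\ne0$, a representation of $[\pm1/3]$ is determined by $w$ and either side pair, $(a,b)$ or $(c,d)$. It depends continuously on these data.

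## 3. The two halves of $K_n$

If $p\notin\{0,k\}$, the middle pair of a sum is irreducible. Characters of the summands with the same $p$ then glue uniquely.

### The tangle $A$

Its characters with $p\notin\{0,k\}$ are the pairs $(w_1,w_2)$ with $f(w_1)=f(w_2)=p$. Lemma 1 gives
$$(k-p)\,q=p\,(1+w_1)(1+w_2)\,(w_1^{-1}-w_2^{-1})^2.$$
If $w_1=w_2$, then $q=0$. Otherwise let $z$ be the third root of $f(w)=p$. Then
$$w_1w_2=-z(m-z),\quad (w_1-w_2)^2=(m-z)(m+3z),\quad k-p=(1+w_1)(1+w_2)(1+z).$$
Therefore
$$p=f(z),\qquad q=\frac{m+3z}{1+z}. \tag{3}$$
Eliminating $z$ gives $G(p,q)=0$, where
$$G=p(q-3)^3-(q-m)^2(kq-4m).$$

Conversely, suppose $k\ne4$, $G=0$, $p\notin\{0,k\}$ and $q\ne0$. Then $q\neq3$, and $z=(m-q)/(q-3)$ satisfies (3). The other two roots $w_1,w_2$ are distinct. Interchanging them reflects the tangle, so it interchanges $r$ and $\bar r$.

### The tangle $B$

Call $k$ *admissible* if $k\notin\{0,1,2,4,-\frac12\}$ and $16m^3\ne27k^2$. Assume this for the rest of the section. The curve
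$$E:\quad v(k-v)=w^2(m-w)$$
is then elliptic, with point at infinity $O$. Its equation can also be written
$$(v-w)(v+w-k)=wD(w). \tag{4}$$
The characters of $B$ with $p_B\notin\{0,k\}$ are the affine points of $E$ with $v(k-v)\notin\{0,k\}$. Put $\psi=(v-w)/(v+w-k)$. Lemma 1, simplified by (2) and (4), gives
$$p_B=v(k-v),\quad q_B=\frac{(k-v)\psi}{w},\quad r_B=\frac{w(v+w-m)^2\psi}{v},\quad \frac{R_B}{P_BQ_B}=\frac{v+w-m}{w(m-w)}. \tag{5}$$

Write points as $(v,w)$. As $w$ runs over the two roots of $D$, put
$$Z_\pm=(w,w),\qquad I_\pm=(k-w,w).$$
The lines occurring in (5) meet the affine curve as follows:

| line | intersection |
|---|---|
| $w=0$ | $(0,0)+(k,0)$ |
| $v=0$ | $2(0,0)+(0,m)$ |
| $v=k$ | $2(k,0)+(k,m)$ |
| $v=w$ | $(0,0)+Z_++Z_-$ |
| $v+w=k$ | $(k,0)+I_++I_-$ |
| $v+w=m$ | $(0,m)$ and the two points with $w^2=w+1$ |

Hence $q_B$ has simple poles at $O,I_\pm$ and simple zeros at $Z_\pm,(k,m)$. The poles of $r_B$ are $O,I_+,I_-$, of orders $5,1,1$.

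### The matching equation

Define successive mutations
$$L_0=P_B,\qquad L_1=R_B,\qquad L_{j+1}=Q_BL_j-L_{j-1}.$$
In a closure $N(T+T')$, the boundary character of $T$ is the reflection of that of $T'$. So $A+[n]$ must have cluster $(Q_B,L_0,L_1)$. Undoing $n$ crossings, the coordinates of $A$ must be
$$p=Q_B^2,\qquad q=L_n^2,\qquad r=L_{n+1}^2. \tag{6}$$
These are polynomials in $p_B,q_B,r_B,k$. From now on we also regard $p,q,r,e,\delta,G$ as functions on $E$ through (6). The matching equation is $qG=0$.

At $I_\pm$, the recurrence shows that $L_j^2$ has a pole of order $j$. At $O$, use $L_{j+1}L_{j-1}=L_j^2+Q_B^2-k$. It shows that $L_0^2,\dots,L_5^2$ have pole orders $6,5,\dots,1$, that $L_6^2$ is regular, and that $L_7^2$ has a simple pole. The recurrence then gives order $j-6$ for $j\geq7$.

Thus $q$ has pole orders $|n-6|,n,n$ at $O,I_+,I_-$. Consequently
$$\deg q=\ell,\qquad \deg G=3\ell+3.$$

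Let $\Sigma$ be the set of eight points, other than $I_\pm$, at which $p_B\in\{0,k\}$. Since $n$ is coprime to 6, (5) and (6) give the following values. Arrows denote limits as $k\to4$.

| point | $(p_B,q_B,r_B)$ | $(p,q)$ | $G$ |
|---|---|---|---|
| $Z_\pm$ | $(k,0,0)$ | $(0,0)$ | $4m^3$ |
| $(0,m)$ | $(0,k,0)$ | $(k,0)$ | $4m^3-27k$ |
| $(k,m)$ | $(0,0,k)$ | $(0,k)$ | $-(k-2)^2$ |
| $(0,0)$ | $(0,1,m)$ | $(1,m)$ | $(m-3)^3$ |
| $(k,0)$ | $(0,m,1)$ | $\to(3,1)$ | $\to8$ |
| $(v,-1)$, $D(v)=0$ | $\to(4,2,2)$ | $\to(2,2)$ | $\to2$ |

For generic $k$, therefore, $G$ does not vanish on $\Sigma$, and $q$ vanishes on $\Sigma$ only at $Z_\pm$ and $(0,m)$.

## 4. The solutions of the matching equation

**Lemma 2.** *For all but finitely many $k$, the following hold.*

*(i) The zeros of $q$ on $E$ are simple zeros at $Z_\pm$ and $(0,m)$, and $(\ell-3)/2$ double zeros outside $\Sigma$. At each double zero, $p\notin\{0,k\}$ and $G\ne0$.*

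*(ii) The function $G$ has $3\ell+3$ simple zeros. They lie outside $\Sigma$ and satisfy $p\notin\{0,k\}$ and $q\ne0$.*

*Proof.* These are constructible conditions on $k$, so it suffices to prove them for all $k\ne4$ close to 4. Put
$$w=\tfrac k2+s,\qquad v=\tfrac k2+\theta s,\qquad \varepsilon^2=\tfrac{k^2}4-k.$$
Then $\psi=(\theta-1)/(\theta+1)$, and (4) becomes $s^2(1+w-\theta^2)=w\varepsilon^2$.

Near $\varepsilon=0$ and any finite $\theta$ with $\theta^2\ne3$, this equation has three holomorphic solutions $s(\theta,\varepsilon)$, distinct for $\varepsilon\neq0$. The first has $w=\theta^2-1$ at $\varepsilon=0$. The other two satisfy $s=\pm\varepsilon\sqrt{w/(1+w-\theta^2)}$.

At $\varepsilon=0$, write $p=4\cos^2\chi$. Formula (5) gives:

- On the first sheet, $p=2-\theta$, and $B$ has cluster $(2\sin6\chi,2\cos\chi,2\sin5\chi)$. So $q=4\sin^2((6-n)\chi)$.
- On the other two sheets, $p=\psi$, and $B$ has cluster $(2,2\cos\chi,2\cos\chi)$. So $q=4\cos^2(n\chi)$.

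On each sheet $p$ is a coordinate, and $q$ is a polynomial in $p$ of odd degree $j=|n-6|,n,n$ respectively. In the interval $0<p<4$, the polynomial $q-3$ has $j$ simple zeros, and $q$ has $(j-1)/2$ double zeros.

None of these points has an excluded value of $\theta$. Indeed, $\theta^2=3$ gives $p,q\in\{2\pm\sqrt3\}$, and $\theta=\infty$ on the last two sheets gives $p=q=1$. Near these points, and near $p=4$, the functions $p,q,r$ are holomorphic in $(\theta,\varepsilon)$. This is because the apparent poles of (5) at $(0,0),(k,0),(0,m)$ are removable.

(i) Near each double zero, $q=e^2/(pr)$ with $pr\ne0$. So $e$ has a simple zero, which persists for small $\varepsilon$. There $p\notin\{0,k\}$ and $G=4m^3-27p\ne0$. These zeros account for degree $\ell-3$. The remaining three zeros are $Z_\pm$ and $(0,m)$.

(ii) At $k=4$ we have $G=(p-4)(q-3)^3$. Each sheet has a simple zero at $p=4$, where $q\in\{0,4\}$. These three zeros persist.

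Now take one of the $\ell$ points with $q=3$ and $p=p_0\in(0,4)$. The equation $z^2(3-z)=p_0$ has three simple roots, none equal to $-1$. At each root, the system
$$(1+z)(q-3)=m-3,\qquad p=f(z)$$
has nonzero Jacobian in $(\theta,z)$. Its solutions therefore persist. For $k\ne4$ the value of $q$ determines $z$, so they give three distinct zeros of $G$.

We have found $3\ell+3=\deg G$ distinct zeros, so all zeros are simple. They avoid $\Sigma$, so $p\ne0$, and $q\ne0$ by (i). Finally, $p=k$ and $G=0$ would force $D(z)=0$ in (3). Then $(p,q)\to(4,3)$, which is not the limit of any of our zeros. ∎

## 5. Degenerate representations

In this section $k$ is admissible. We begin with a continuity remark.

**(C)** A representation of $A$ or $B$ in which a summand $[\pm1/3]$ has $w=-1$ is a limit of representations with $p\notin\{0,k\}$.

To see this, perturb the free generators of the other summand so that $p$ changes. Choose $w$ near $-1$ with $f(w)=p$, and glue. The glued representations converge by (U), since $D(-1)=2k+1\ne0$.

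**Lemma 3.** *Every representation of $A$ satisfies one of the following:*

- *(A1) $g=1$ and $c\ne a^{-1}$;*
- *(A2) $c=a$;*
- *(A3) $G(p,q)=0$.*

*Proof.* If $g=1$, then $w_1,w_2\in\{0,m\}$. The equality $c=a^{-1}$ would give $(1+w_1)+(1+w_2)=k$, which is impossible for $k\ne0,2$.

Assume $g\ne1$. If $p=0$, each of the three pairs is reducible, so each preserves the unique eigenline of $g$. Hence $1+w_i\in\{0,k\}$, which forces $w_1=w_2=m$. Thus $w_i\ne0$ for every value of $p$.

If $w_1=w_2$ and $D(w_1)\ne0$, then (U) gives $c=a$.

Suppose $D(w_1)=D(w_2)=0$, and use (T). Since $1+w_i\ne0$, both $a$ and $c$ have type opposite to that of $y$ and $y'$. So
$$\frac{\det(a-y')}{\det(a-y)}=\frac{\det(c-y')}{\det(c-y)}.$$
By the table of clusters and (2), these ratios are $(w_i-1)^2(m-w_i)=w_i-1$. Hence $w_1=w_2$, and (T) gives $c=a$.

In the remaining cases $w_1\ne w_2$, and either $p\notin\{0,k\}$ or some $w_i=-1$. Then $G=0$ by (3) and (C). ∎

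**Lemma 4.** *A representation of $B$ with $p_B\in\{0,k\}$ has the boundary coordinates of a point of $\Sigma$. If that point is $(0,m)$ or $(k,m)$, the representation is reducible. If it is $Z_\pm$, then $D(v)=D(w)=0$.*

*Proof.* A reducible representation has $p_B=0$, since $g$ is a commutator. It also has $q_B\in\{0,k\}$, which gives $(0,m)$ or $(k,m)$.

An irreducible representation with $p_B=0$ has $g=1$, by the eigenline argument above. Then $a$ and $y$ commute, so $y=a^{\pm1}$. The pair $(y,c)$ must be irreducible, so $w=0$. Thus $q_B\in\{1,m\}$, which gives $(0,0)$ or $(k,0)$.

If $p_B=k$, then $D(v)=0$, and either $w=-1$ or $D(w)=0$. In the first case apply (C). In the second, (T) shows that $a,b,c,d$ have the same type, so $q_B=r_B=0$. ∎

**Proposition 5.** *For all but finitely many $t$, the irreducible characters of $K_n$ with meridian trace $t$ are:*

- *three characters over each double zero of $q$, with $w_1=w_2$;*
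- *one character over each zero of $G$, with $w_1\ne w_2$ and $\delta\neq0$.*

*All of them satisfy $p,p_B\notin\{0,k\}$.*

*Proof.* Let $\rho$ be irreducible.

*Case (A1) is impossible for every admissible $k$.* In this case $\rho|_B$ factors through the group of $N(B)$, which is the unknot. So $\rho|_B$ is abelian, with $p_B=q_B=0$. By the table of $\Sigma$, we get $q=k$. The ends $a,c$ of $A$ commute, so $c=a^{-1}$, contrary to (A1). Hence $qG=0$.

*The value $p_B$ is not $0$ or $k$.* Suppose otherwise. By Lemma 4 and the table, $G\ne0$, so (A2) holds and the relevant point of $\Sigma$ is $(0,m)$ or $Z_\pm$. By (A2), we may replace $A$ with two horizontal strands. Thus $\rho|_B$ factors through the group of the knot
$$J_n=N([n]+B^{\rm rot})=N(B+[-1/n]).$$

At $(0,m)$ this representation of $J_n$ is reducible. By the Burde–de Rham theorem it is abelian unless $x^2$ is a root of the Alexander polynomial of $J_n$, which we exclude. Since $p=k$, the commuting ends $a,b$ of $A$ are equal. Then $a$ is diagonal in (T), so $w_1=-1$, and (U) gives $y=a$. As $c=a$ too, $\rho$ is abelian, a contradiction.

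At $Z_\pm$, use (T) for $B$. We may take its ends $a,b,c$ to be upper triangular, with diagonal $(x,x^{-1})$ and upper entries $\alpha,-x^{-2}\alpha,\beta$. Here $(\alpha:\beta)=(v:1+w)$. Factoring through $J_n$ imposes the relation $b=h^{-\nu}ch^\nu$ of (1), which reads
$$-x^{-2}v=1+w+\nu(1-x^{-2})(1+w-v).$$
For each choice of $v,w\in\{1-x^2,1-x^{-2}\}$, this is a Laurent polynomial equation that fails at $x=1$. It therefore excludes only finitely many $t$.

*Counting.* We have shown that $\rho|_B$ is a point of $E\setminus\Sigma$ with $qG=0$. By Lemma 2, $p\notin\{0,k\}$ there. So the boundary representation is irreducible, and matching characters of $A$ and $B$ glue uniquely.

Over a double zero of $q$, we must have $w_1=w_2$, since $G\neq0$. The cubic $f(w)=p$ has discriminant $p(4m^3-27p)\ne0$. This gives three characters.

Over a zero of $G$, we claim that $\delta\ne0$. Along the plane curve $G=0$, the roots $w_1,w_2$ are locally holomorphic. Hence the polynomial
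$$\delta^2=pq\big(pq-4(p+q-k)\big) \tag{7}$$
restricts to the square of a holomorphic function on that curve. If it vanished at our point, it would have a multiple zero, so $\{G=0\}\subset Y$ would be singular or nonreduced there. As $Y$ is smooth there, $dG$ would vanish on $Y$ at that point, contradicting Lemma 2(ii). So $r\ne\bar r$, and exactly one ordering of $w_1,w_2$ matches. ∎

## 6. The dimension hypothesis

We use the following fact for either of the sums $A$, $B$.

**(F)** If the boundary representations of a sequence converge to an irreducible representation, then the middle meridian $y$ stays bounded.

The parameters of the summands stay bounded, because $p$ does. So the traces of $y^{-1}$ against $1,a,c,g$ are bounded. If $y$ were unbounded, a limit of $y^{-1}/\|y\|$ would be a nonzero nilpotent matrix trace-orthogonal to the limiting $a,c,g$. Its kernel would be a common eigenline, a contradiction. In particular, an irreducible boundary representation has finitely many extensions, since they form a bounded affine variety.

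**Proposition 6.** *Every component of $X^{\rm irr}$ for $K_n$ has dimension 1.*

*Proof.* Thurston's bound [CS, Proposition 3.2.1] gives dimension at least 1. By Proposition 5, the generic fibre of the meridian trace is finite. It remains to show that for **every** fixed $t$, the irreducible representations form a set of dimension at most 4.

First consider those that are irreducible on the Conway sphere. The derivation of (3) holds for every $k$. So their boundary characters lie on the curve $p(p-k)qG=0$ in $Y$. The bound follows from (F).

Now consider those that are reducible on the sphere. Then $v,w,w_1,w_2$ take finitely many values. An extension over $A$ is determined by $y\in\mathcal C$ with $\det(a-y)=1+w_1$, so it adds at most one dimension. It suffices to show that the restrictions to $B$ form a set of dimension at most 3.

In $B$, the pair $(y,c)$ lies in a 3-dimensional set, and it determines $y'$. By (1), $y'=y^{-1}ay^{-1}a^{-1}y$. So $a$ lies in a fixed coset of the centralizer of $y$. The condition $\operatorname{tr}a=t$ leaves finitely many choices, except in two cases.

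- *The matrix $y$ is diagonal and $a$ is antidiagonal in some basis.* Then $t=0$. Along the coset, $\operatorname{tr}(a^{-1}c)$ has the form $\alpha s+\beta s^{-1}$. Reducibility requires it to be $\pm2$, which again leaves finitely many choices.
- *The matrix $y$ is parabolic and $a$ preserves its eigenline.* By reducibility, so does $c$. The representation of $B$ is then abelian and determined by $(a,y)$. Such pairs form a 3-dimensional set. ∎

## 7. Torsion as an intersection weight

Give the character curve of a rational tangle the form $\omega=du$, where $u$ is its parameter $v$ or $w$. Give the curve $p_1(u_1)=p_2(u_2)$ of a sum the form
$$\omega=\frac{du_1}{p_2'(u_2)}=\frac{du_2}{p_1'(u_1)}.$$

**Proposition 7.** *Let a Conway sphere cut a knot into tangles $T,T'$, each rational or a sum of two rational tangles. Let $\rho$ have $t\ne\pm2$ and be irreducible on the sphere and on the summing disks. Suppose that $Y$ and both character curves are smooth at $\rho$, and that tangent vectors $\xi,\xi'$ to the curves have independent images in $TY$. Then $\rho$ is $\mu$-regular, and*
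$$\frac1{\mathrm{Tor}(\rho,\mu)}=\pm2\,\frac{\omega_T(\xi)\,\omega_{T'}(\xi')}{\Omega(\xi,\xi')}. \tag{8}$$
*The sign does not depend on $\rho$.*

*Proof.* All cohomology has adjoint coefficients. We use the multiplicativity of torsion in Mayer–Vietoris sequences. Once cells and orientations are fixed, its signs depend only on the dimensions of the chain and homology groups [Tu]. These dimensions are the same for all $\rho$ under consideration.

*Free groups.* For a free group of rank $j$, torsion is the volume form on $H^1$ obtained by dividing the Haar form of $\mathrm{SL}_2^j$ by that of $\mathrm{SL}_2$.

For $j=2$ it equals $C_2\,dt_1\wedge dt_2\wedge du$. Here $t_1,t_2$ are the traces of the generators, $u$ is the third trace coordinate, and $C_2$ is a constant. Indeed, the pullbacks of both forms to $\mathrm{SL}_2^2$ are nonzero at every noncommuting pair. Their ratio is a unit outside codimension 2, hence a unit on $\mathrm{SL}_2^2$, hence constant.

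The four-punctured sphere has $j=3$, and its full character variety is Fricke's hypersurface in $\mathbb C^7$. The torsion form and the Poincaré residue form are both nonzero at irreducible characters. The reducible triples have codimension 2 in $\mathrm{SL}_2^3$. So the torsion form is $C_3\,dt_1\wedge\dots\wedge dt_4\wedge\Omega$ along $Y$, with $C_3$ constant. (Compare [HP].)

*Sums.* For $T=T_1+T_2$, consider the map $H^1(T_1)\oplus H^1(T_2)\to H^1(\text{disk})$ on the exteriors. It is block triangular with respect to the differentials of the meridian traces. On those differentials it is a constant surjection $\mathbb C^4\to\mathbb C^2$. On their kernels it is $p_1'du_1-p_2'du_2$, which is nonzero by smoothness. So $H^2(T)=0$, and the torsion form of $T$ is $\pm C_2\,dt_1\wedge dt_2\wedge\omega_T$, with one trace for each strand.

*The knot.* Let $M$ be the knot exterior and $S$ the four-punctured sphere. We have the exact sequence
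$$0\to H^1(M)\to H^1(T)\oplus H^1(T')\to H^1(S)\to H^2(M)\to0.$$
The middle map is again block triangular. On the kernels of the meridian traces it is an isomorphism, with determinant $\pm\Omega(\xi,\xi')/(\omega_T(\xi)\omega_{T'}(\xi'))$.

On the meridian traces it is the coboundary $\mathbb C^4\to\mathbb C^4$ of a 4-cycle. This is exactly the Mayer–Vietoris map of $\partial M$ cut into four annuli. By the snake lemma, the restrictions $H^1(M)\to H^1(\mu)$ and $H^2(M)\to H^2(\partial M)$ are isomorphisms. So $\rho$ is $\mu$-regular.

Let $X_0$ be the traceless part of $\rho(\mu)$. The homology bases defining $\mathrm{Tor}(\rho,\mu)$ are $X_0\otimes\mu$ and $X_0\otimes[\partial M]$. Pairing a cocycle with $X_0\otimes\mu$ gives $d\operatorname{tr}\mu$. So these bases are dual, up to fixed signs, to the standard generators of the kernel and cokernel for the 4-cycle. That block contributes a fixed sign. Therefore
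$$\mathrm{Tor}(\rho,\mu)=\pm C\,\frac{\Omega(\xi,\xi')}{\omega_T(\xi)\,\omega_{T'}(\xi')},$$
with $C$ independent of both $\rho$ and the knot.

*The constant.* Close $[1/3]$ with two vertical strands to get the trefoil. The first curve has $q=1+w$, $e=w(m-w)(1+w)$ and form $dw$. The second is the line $p=e=0$, with form $dq$. They meet at $w=0$, where $\Omega=de\wedge dq/(qr)$, $qr=m$ and $de=m\,dw$. So the quotient above is $\pm1$. The trefoil has torsion $\pm\frac12$ [TTY], so $C=\pm\frac12$. ∎

## 8. Proof of (a) and (b)

Let $t$ be generic. By Lemma 2 and Proposition 5, the two curves meet transversally at every irreducible character: the curve of $A$ is locally $G=0$ or $e=0$, and that function has a simple zero on $E$. So Proposition 7 applies to all
$$3\cdot\frac{\ell-3}2+3\ell+3=\frac{9\ell-3}2$$
characters. Call the quotient on the right of (8) the *weight*. We have
$$\omega_A=\frac{dp}{f'(w_1)f'(w_2)},\qquad \omega_B=\frac{dw}{k-2v}.$$
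The form $\omega_B$ is holomorphic on $E$. Define a meromorphic differential on $E$ by
$$\Theta=\frac{\delta}{pq}\cdot\frac{(q-m)^2}{G}\;\omega_B .$$

**Zeros of $G$.** Since $f'(w_1)f'(w_2)=(w_1-w_2)^2f'(z)$, formula (3) gives
$$\omega_A=\frac{dz}{(m-z)(m+3z)}=-\frac{dq}{q(kq-4m)}.$$
Also $\Omega=dG\wedge dq/(\delta(q-3)^3)$. So the weight is
$$\frac{\delta(q-3)^3}{q(kq-4m)}\,\frac{\omega_B}{dG}=\frac{\delta(q-m)^2}{pq}\,\frac{\omega_B}{dG}=\operatorname{Res}\Theta .$$

**Double zeros of $q$.** Here $(p,e)$ are local coordinates on $Y$, and $q=e^2/(pr)$. Hence $\Omega=dp\wedge de/(pr)$ at the point. The three roots of $f(w)=p$ satisfy
$$\sum\frac1{f'(w)^2}=\frac{\sum_{i<j}(w_i-w_j)^2}{\prod_{i<j}(w_i-w_j)^2}=\frac{2m^2}{p(4m^3-27p)}.$$
So the three weights add up to
$$\frac{2m^2r}{4m^3-27p}\,\frac{\omega_B}{de}.$$
This equals $\operatorname{Res}\Theta$, because $\delta/(pq)=2r/e-1$.

**Points with no pole.** By (7),
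$$\left(\frac\delta{pq}\right)^2=1-\frac{4(p+q-k)}{pq}.$$
This is bounded at $O$ and $I_\pm$, where also $(q-m)^2/G\to0$. It is bounded at $(0,m)$ and $(k,m)$ as well, since there $pq$ has a simple zero and $p+q-k$ vanishes. So $\Theta$ is holomorphic at these five points. Only $Z_\pm$ remain.

**The points $Z_\pm$.** Put $\varphi_j=L_j/(Q_BL_{j-1})$. Then (6) and the recurrence give
$$\frac{\delta}{pq}=1-\frac2{p\,\varphi_n},\qquad \varphi_{j+2}=1+\frac{\varphi_j}{1-p\,\varphi_j}.$$
At $Z=(w,w)$ we have $p=0$ and $w(m-w)=k-w$. So (5) gives
$$\varphi_n=\varphi_1+\nu=\frac{2w-m}{k-w}+\nu .$$
By (4) and (5), $p=(k-v)D(w)/(v+w-k)^2$. Hence $\operatorname{Res}_Z(\omega_B/p)=-1/(k-w)$. Finally, $(q-m)^2/G=1/(4m)$ at $Z$. Therefore
$$\operatorname{Res}_Z\Theta=\frac1{2m\,\big(2w-m+\nu(k-w)\big)}.$$
The two roots of $D$ have sum $k$ and product $k$, so
$$\operatorname{Res}_{Z_+}\Theta+\operatorname{Res}_{Z_-}\Theta=\frac{\nu k+2}{2m\big((\nu-1)k^2+(\nu^2-3\nu+4)k+1\big)}.$$
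By the residue theorem, the sum of all weights is the negative of this number. Together with (8), this proves (b).

**Hyperbolicity.** The double branched covers of $A$ and $B$ are Seifert fibred over a disk with two exceptional fibres. They are irreducible and boundary-irreducible. By Lickorish [Li], both tangles are therefore prime, and so is their union $K_n$.

The knot $K_n$ is arborescent. In the Bonahon–Siebenmann list of nonhyperbolic prime arborescent links [FG, Theorem 1.5], the only knots are the unknot and the torus knots $T(2,j)$, $T(3,4)$, $T(3,5)$, up to mirror image. For these, $S_\mu$ is constant [MT]. The function in (b) is not constant, so $K_n$ is hyperbolic. With Proposition 6, this proves (a). ∎

## 9. Proof of (c)

Let $n=1$, and let $\lambda$ be the longitude. Choose $t_0=x_0+x_0^{-1}$ with $4-t_0^2=2+\sqrt5$. This value of $k$ is admissible, and $S_\mu$ has a simple pole at $t_0$.

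**Claim.** *The trace of $\lambda$ is bounded on all irreducible characters with $t$ near $t_0$.*

Case (A1) does not occur, as shown in the proof of Proposition 5.

In case (A2), the representation of $A$ is invariant under reflection in the middle disk. Along each strand of $A$, the Wirtinger contributions of the two summands to the longitude cancel. So $\rho(\lambda)$ is the image of the longitude under a representation of the two-bridge knot $J_1=N([1/2]+[-4/3])$. Its trace is bounded, because the Riley polynomial of a two-bridge knot is monic [Ri].

In case (A3), Lemma 4 and §3 show that the boundary character comes from a zero of $G$ on $E$. The pole orders of $G$ do not depend on the admissible $k$, so these zeros stay away from the poles. Also, $G$ is nonzero at the three reducible points of $Y$ when $k=2+\sqrt5$. So the boundary characters stay in a compact set of irreducible characters. Now (F) proves the claim.

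Consider the components of $X^{\rm irr}$ whose generic point is regular for some slope. Choosing a peripheral eigenline, normalizing and compactifying gives a smooth projective curve $\Gamma$, possibly disconnected. It carries meromorphic eigenvalue functions $x_\gamma$. By Porti's change-of-slope formula [Po; GKY, §4.1], the rational form
$$\Xi=\frac{d\log x_\gamma}{\mathrm{Tor}(\,\cdot\,,\gamma)}$$
does not depend on $\gamma$, as long as $x_\gamma$ is nonconstant on the component considered. The trace of $\Xi$ under $x_\gamma$ is $S_\gamma(u+u^{-1})\,du/u$.

By (b), the residues of $\Xi$ at the points with $x_\mu=x_0$ have nonzero sum. By the claim, $x_\lambda\in\mathbb C^*$ at all these points. Hence there is $l_0\in\mathbb C^*$ such that the set
$$\Pi=\{\text{poles of }\Xi\text{ with }x_\mu=x_0\text{ and }x_\lambda/l_0\text{ a root of unity}\}$$
has nonzero total residue.

Let $N_0$ be a common multiple of the orders of all roots of unity that occur as values of $x_\lambda/l_0$ at poles of $\Xi$. Take $\gamma=\mu\lambda^j$ with $j$ a multiple of $N_0$. For all but finitely many $j$, the function $x_\gamma=x_\mu x_\lambda^j$ is nonconstant on every component of $\Gamma$.

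Every point of $\Pi$ satisfies $x_\gamma=x_0l_0^{\,j}$. Each of the finitely many other poles satisfies this equation for at most one such $j$. So for all but finitely many of these $j$, the trace of $\Xi$ has nonzero residue at $x_0l_0^{\,j}$. Thus $S_\gamma\not\equiv0$. ∎
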